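\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\Hilb}{Hilb}
\newcommand{\field}{\Bbbk}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\mideal}{\mathfrak m}
\newcommand{\pp}{\mathbf p}
\newcommand{\mm}{\mathbf m}
\newcommand{\Str}{\mathcal S}
\newcommand{\Mot}{\mathcal M}

\title{Two conjectures on the face numbers of\\ centrally symmetric manifolds}
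\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study centrally symmetric triangulations by splitting reductions of their Stanley--Reisner rings according to the characters of the involution. Our main result is that, for $d\ge4$, a centrally symmetric normal $(d-1)$-pseudomanifold with $g_2=\binom d2-d$ is obtained from the cross-polytope by symmetric stacking. This completes the proof of a conjecture of Klee, Nevo, Novik and Zheng. For manifolds we also find the sharp lower bound on $g_2$ in terms of the first Betti number. In the opposite direction, we bound the Betti numbers of a manifold with a free action of prime order, and deduce Sparla's conjectured inequality for the Euler characteristic.
\end{abstract}

\section{Introduction}

A free involution forces a triangulation to have extra faces. For a $(d-1)$-dimensional complex, the excess of edges is measured by $g_2=f_1-df_0+\binom{d+1}2$. Without symmetry, the Lower Bound Theorem gives $g_2\ge0$ for all normal pseudomanifolds (see \cite{Kalai, Fogelsanger}). For centrally symmetric (cs) polytopes, the sharp bound is due to Stanley \cite{St-87} and the case of equality to Klee, Nevo, Novik and Zheng \cite{KNNZ}.

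\begin{theorem}[Stanley; Klee--Nevo--Novik--Zheng]\label{polytopes}
Let $\Delta$ be the boundary complex of a cs simplicial $d$-polytope with $d\ge4$. Then $g_2(\Delta)\ge\binom d2-d$, with equality if and only if $\Delta$ is obtained from the boundary of the $d$-dimensional cross-polytope by symmetric stacking.
\end{theorem}

Both parts were proved using convexity. The following is \cite[Conjecture 8.1]{KNNZ}.

\begin{conjecture}[Klee--Nevo--Novik--Zheng]\label{KNNZconj}
Theorem \ref{polytopes} holds for all cs homology spheres, connected homology manifolds and normal pseudomanifolds of dimension $d-1\ge3$.
\end{conjecture}

The same authors asked whether the bound for manifolds can be improved by a term involving the first Betti number \cite[Section 8.1]{KNNZ}. The inequality in Conjecture \ref{KNNZconj} was established in \cite{CJT} as a consequence of the next theorem. To our knowledge the case of equality has remained open, even for spheres.

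\begin{theorem}[Cruickshank--Jackson--Tanigawa]\label{CJT}
The graph of a cs pseudomanifold of dimension $d-1\ge2$ has an infinitesimally rigid realization $\pp$ in $\RR^d$ with $\pp(-v)=-\pp(v)$ for all vertices $v$.
\end{theorem}

Our first aim is to finish the proof of Conjecture \ref{KNNZconj}. The second concerns an older problem, which asks how much topology a cs manifold with a given number of vertices can carry (see \cite{Sparla} and \cite[Conjecture 5.5]{KN}).

\begin{conjecture}[Sparla]\label{Sparla}
If $\Delta$ is a cs combinatorial $2r$-manifold with $2n$ vertices, then
\begin{equation}\label{SparlaIneq}
(-1)^r\binom{2r+1}{r+1}\bigl(\chi(\Delta)-2\bigr)\le4^{r+1}\binom{(n-1)/2}{r+1},
\end{equation}
with equality if and only if $\Delta$ contains the $r$-skeleton of the $n$-dimensional cross-polytope.
\end{conjecture}

K\"uhnel proved (\ref{SparlaIneq}) for $r=1$ and Sparla for $r=2$. Novik \cite{Novik} proved both assertions for $n\ge3r+2$. Klee and Novik \cite{KN} showed that the description of equality fails for $n=2r+2$, and recorded the inequality as open for $n<3r+2$.

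The proof of Theorem \ref{BettiLBT} uses an idea from Sawaske's paper \cite{Sawaske}, which builds on \cite{St-87}. Sawaske showed that Hochster's formula respects the isotypic decomposition under a free abelian action. He then reduced the Stanley--Reisner ring by parameters lying in any one isotypic component, the trivial one included, and obtained an inequality from each character. We do this with $d+1$ linear forms in place of $d$. For Conjecture \ref{KNNZconj}, the point is to use two similar reductions of the same complex: anti-invariant parameters show that an antipodal pair in a two-dimensional link extends to an octahedron, and invariant parameters show that such a pair exists. For the other results, we locate the local cohomology in the socle of a reduction, which for Conjecture \ref{Sparla} is by generic forms. The outcome is as follows.
\begin{itemize}
\item \textit{The case of equality:} Conjecture \ref{KNNZconj} is true (Theorem \ref{main}).
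\item \textit{A lower bound with Betti numbers:} A connected cs homology manifold with $d\ge4$ satisfies
\[
g_2\ge\tbinom{d+1}2\beta_1+\left(\tbinom d2-d\right)\left|1-\beta_1^++\beta_1^-\right|,
\]
where $\beta_1^\pm$ are the dimensions of the eigenspaces of the involution on $H^1(\Delta;\RR)$ (Theorem \ref{BettiLBT}). This determines the minimum of $g_2$ for every value of $\beta_1$.
\item \textit{Sparla's conjecture:} Inequality (\ref{SparlaIneq}) always holds, and the description of equality is correct for every $n\ne2r+2$ (Corollary \ref{SparlaCor}). Both statements follow from a bound on a weighted sum of Betti numbers, valid for all free actions of prime order (Theorem \ref{weighted}).
\end{itemize}
Section \ref{prelim} collects notation and the results we quote. The main theorem is proved in Section \ref{mainSection}. Section \ref{applications} contains the two bounds that involve Betti numbers, and Section \ref{comments} lists some remaining questions.

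\section{Preliminaries}\label{prelim}

\subsection{Combinatorics and topology}

Throughout, $\Delta$ is a pure simplicial complex of dimension $d-1$, with $f_i$ faces of dimension $i$. We write $\st\tau$ and $\lk\tau$ for the closed star and the link of a face $\tau$, and $\beta_i=\dim_\field\widetilde H^i(\Delta;\field)$ for the reduced Betti numbers over an infinite field $\field$. The Euler characteristic $\chi$ is unreduced.

We call $\Delta$ a \textbf{normal pseudomanifold} if each face with $d-1$ vertices lies in exactly two facets and each face with at most $d-2$ vertices, including $\emptyset$, has a connected link. Then any two facets are joined by a chain of adjacent facets, and the link of a face with $d-3$ vertices is a closed connected surface. We call $\Delta$ a $\field$-\textbf{homology manifold} if the link of each non-empty face $\tau$ has the $\field$-homology of a $(d-1-|\tau|)$-sphere. A homology manifold over any field is also one over $\RR$.

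An action of $\ZZ/p\ZZ$, with $p$ prime, is \textbf{free} if it fixes no non-empty face. Equivalently, every orbit of vertices has $p$ elements and is a non-face. For $p=2$ we say that $\Delta$ is \textbf{cs}, write the action as $v\mapsto-v$, and call $\{v,-v\}$ an \textbf{antipodal pair}. We denote the boundary of the $d$-dimensional cross-polytope by $C_d$. \textbf{Symmetric stacking} is the repeated operation of subdividing two facets $F$ and $-F$, each with one new vertex.

\subsection{Stanley--Reisner rings}

Let $A=\field[x_v:v\text{ a vertex}]$, with irrelevant ideal $\mideal$, and let $\field[\Delta]=A/I_\Delta$ be the Stanley--Reisner ring; see \cite{St-96}. The numbers $h_i$ and $g_i=h_i-h_{i-1}$ are the coefficients of $\lambda^i$ in $(1-\lambda)^d\Hilb(\field[\Delta],\lambda)$ and $(1-\lambda)^{d+1}\Hilb(\field[\Delta],\lambda)$, respectively. For a space $W\subset A_1$ of linear forms and a graded module $M$, let $H_a(W;M)$ be the homology of the Koszul complex $\bigwedge^\bullet W\otimes M$. We write $\field(\Delta;W)=\field[\Delta]/W\field[\Delta]$. If $\dim W=d+1$, then
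\begin{equation}\label{Euler}
g_i(\Delta)=\sum_{a\ge0}(-1)^a\dim H_a(W;\field[\Delta])_i.
\end{equation}

Let $\Delta$ be a $\field$-homology manifold and let $\Theta$ be a linear system of parameters (l.s.o.p.). The formulas of Schenzel \cite{Schenzel} and Klee \cite{Klee} state that
\begin{align}
\dim\field(\Delta;\Theta)_i&=h_i+\binom di\sum_{j=0}^{i-1}(-1)^{i-j-1}\beta_{j-1},\label{Schenzel}\\
g_{r+1}&=(-1)^r\binom dr\bigl(\chi(\Delta)-2\bigr)\qquad\text{if }d=2r+1.\label{Klee}
\end{align}
In Section \ref{upper} we also need the Lefschetz theorem for spheres in characteristic two; see \cite{Adiprasito, PP} and \cite[Theorem 1.2]{KX}.

\begin{theorem}[Adiprasito; Papadakis--Petrotou]\label{Lefschetz}
Let $\field$ have characteristic two, and let $\Gamma$ be a $\field$-homology sphere of dimension $e-1$. For a generic l.s.o.p.\ $\Theta$, a generic linear form $\ell$ and $j\le e/2$, the map $\ell^{e-2j}:\field(\Gamma;\Theta)_j\to\field(\Gamma;\Theta)_{e-j}$ is bijective.
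\end{theorem}

\subsection{Stresses and group actions}

In degree two it is convenient to use the language of frameworks. Let $H$ be a graph and let $\pp$ map its vertices to $\RR^d$. The \textbf{rigidity map} sends $\mm\in(\RR^d)^{V(H)}$ to the edge weights $\langle\pp(u)-\pp(v),\mm(u)-\mm(v)\rangle$. Its kernel $\Mot(H)$ is the space of \textbf{motions}. The orthogonal complement $\Str(H)$ of its image is the space of \textbf{stresses}, that is, of edge weights $\omega$ with
\[
\sum_v\omega_{uv}\bigl(\pp(v)-\pp(u)\bigr)=0\quad\text{for every vertex }u.
\]
A stress of a subgraph extends by zero to a stress of $H$. A motion is \textbf{trivial} if it has the form $v\mapsto b+S\pp(v)$ with $S$ skew-symmetric, and $H$ is (infinitesimally) \textbf{rigid} if all its motions are trivial. For a complex, these notions refer to its graph. Put $\delta(H)=f_1(H)-df_0(H)$. We use four standard facts; see \cite{Kalai, Lee} and \cite[Section 2]{KNNZ}.
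\begin{enumerate}
\item[(R1)] If $H$ has $d$ affinely independent vertices, then a trivial motion determines $(b,S)$. In this case $\dim\Str(H)\ge\delta(H)+\binom{d+1}2$, with equality if and only if $H$ is rigid.
\item[(R2)] The union of two rigid graphs that share $d$ affinely independent vertices is rigid.
\item[(R3)] Let $\hat\pp(v)=(\pp(v),1)$, and let $W_\pp$ be spanned by the $d+1$ coordinates of $\sum_v\hat\pp(v)x_v$. Then $\Str(\Delta)$ is naturally dual to $\RR(\Delta;W_\pp)_2$. If the vectors $\hat\pp(u)$, $u\in\tau$, are independent, then eliminating the variables $x_u$ gives the cone lemma: $\Str(\st\tau)$ is isomorphic to the stress space of $\lk\tau$ for the vectors $\hat\pp(v)$ taken modulo the span of $\hat\pp(\tau)$. These vectors may be rescaled individually.
\item[(R4)] Let $\Delta$ be a normal pseudomanifold and let $\tau$ be a face, possibly empty, with $|\tau|\le d-3$. If the coordinates of the vertices of $\st\tau$ are algebraically independent, then $\st\tau$ is rigid. This is Fogelsanger's theorem \cite{Fogelsanger} combined with the cone lemma.
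\end{enumerate}

\begin{lemma}\label{glue}
Let $\Delta$ be a normal pseudomanifold with $d\ge4$, and suppose that $\pp$ is affinely independent on each facet. If $\st\tau$ is rigid whenever $|\tau|=d-3$, then it is rigid whenever $|\tau|\le d-3$. In particular, $\Delta$ is rigid.
\end{lemma}

\begin{proof}
If $|\tau|<d-3$, then $\st\tau$ is the union of the stars of $\tau\cup v$ over the vertices $v$ of the connected complex $\lk\tau$. The stars that belong to adjacent vertices share a facet. Now use (R2) and downward induction on $|\tau|$.
\end{proof}

Suppose that $H$ is cs and $\pp(-v)=\varepsilon\pp(v)$ for a fixed sign $\varepsilon$. Then $W_\pp$ is spanned by one invariant form and $d$ forms of character $\varepsilon$. We call $\pp$ \textbf{even-generic} (if $\varepsilon=1$) or \textbf{odd-generic} (if $\varepsilon=-1$) when its coordinates on a set of orbit representatives are algebraically independent over $\QQ$. Rigidity is the non-vanishing of a minor, so Theorem \ref{CJT} holds for every odd-generic $\pp$. Set
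\[
\Str^\pm(H)=\{\omega\in\Str(H):\omega_{-e}=\pm\omega_e\},\qquad
\Mot^\pm(H)=\{\mm\in\Mot(H):\mm(-v)=\pm\varepsilon\mm(v)\}.
\]
The next lemma is the degree-two counterpart of the character-graded Hilbert series of \cite{St-87, Sawaske}. For $\varepsilon=-1$ this count appears in \cite{SWZ, KNNZ, CJT}.

\begin{lemma}\label{count}
In this situation, $\dim\Str^\pm(H)=\frac12\delta(H)+\dim\Mot^\pm(H)$.
\end{lemma}

\begin{proof}
Let the involution send $\mm$ to $v\mapsto\varepsilon\mm(-v)$, and let it permute the edges. The rigidity map is equivariant. Since no vertex or edge is fixed, each character accounts for half of its source and half of its target. Compare kernel and cokernel in each character.
\end{proof}

If $\Delta$ is cs and is rigid for an odd-generic $\pp$, then $\Mot^-(\Delta)$ consists of the translations and $\Mot^+(\Delta)$ of the rotations. Hence
\begin{equation}\label{plusminus}
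\dim\Str^\pm(\Delta)=\frac12\left(g_2(\Delta)\pm\left(\binom d2-d\right)\right).
\end{equation}

\section{The main theorem: the case of equality}\label{mainSection}

\begin{theorem}\label{main}
Let $\Delta$ be a cs normal pseudomanifold of dimension $d-1\ge3$. Then $g_2(\Delta)=\binom d2-d$ if and only if $\Delta$ is obtained from $C_d$ by symmetric stacking.
\end{theorem}

Stacking preserves $g_2$, and $g_2(C_d)=\binom d2-d$, so one direction is clear. For the rest of this section we assume that $g_2(\Delta)=\binom d2-d$, or equivalently that $\delta(\Delta)=-2d$. Three lemmas will produce the graph of a cross-polytope inside $\Delta$. As in \cite{KNNZ}, we begin with the union of two antipodal stars, but we will not need to know that these stars are rigid.

\begin{lemma}\label{octahedron}
Let $\tau$ be a face with $d-3$ vertices whose link contains an antipodal pair. Then the link contains exactly three antipodal pairs, and any two non-antipodal vertices among these six form an edge of the link.
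\end{lemma}

\begin{proof}
Let $\pp$ be odd-generic. By Theorem \ref{CJT} and (\ref{plusminus}), $\Str^-(\Delta)=0$. Therefore $\Str^-(\Gamma)=0$ for every cs subgraph $\Gamma$ of $\Delta$.

Let $M=\lk\tau$, put $\gamma=2-\chi(M)\ge0$, and let $k\ge1$ be the number of antipodal pairs in $M$. Let $H$ be the graph of $\st\tau$, and set $\Gamma=H\cup(-H)$ and $J=H\cap(-H)$. If $u\in\tau$, then $-u$ is not in $H$. Thus $J$ is a subgraph of $M$, and its vertices are the $2k$ vertices of the antipodal pairs. Since $f_1(M)=3f_0(M)-6+3\gamma$, counting the edges that meet $\tau$ gives $\delta(H)=3\gamma-\binom{d+1}2$. Consequently
\[
\tfrac12\delta(\Gamma)=\delta(H)-\tfrac12\delta(J)=3\gamma-\binom{d+1}2-\tfrac12f_1(J)+dk.
\]

Let $b\in\RR^d$, and let $S$ be a skew-symmetric matrix that kills $\pp(x)$ for every vertex $x$ of $J$. The map equal to $b+S\pp$ on $H$ and to $b-S\pp$ on $-H$ is well defined and lies in $\Mot^-(\Gamma)$. It determines $(b,S)$ by (R1). The vertices of $J$ span a linear space of dimension $k'=\min(k,d)$, so $\dim\Mot^-(\Gamma)\ge d+\binom{d-k'}2$. Lemma \ref{count} and $\Str^-(\Gamma)=0$ now give
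\begin{equation}\label{dense}
\tfrac12f_1(J)\ \ge\ 3\gamma+dk-\binom d2+\binom{d-k'}2\ =\ 3\gamma+\sum_{i=1}^k\min(i,d).
\end{equation}

Antipodal vertices are not adjacent, so $\frac12f_1(J)\le k(k-1)$. This rules out $k=1$ and $k=2$. For $k\ge3$, the right side of (\ref{dense}) is at least $3\gamma+6+4(k-3)$, because $d\ge4$. On the other hand, $J$ is a simple graph on the surface $M$, so Euler's formula gives
\[
\tfrac12f_1(J)\le\tfrac12(6k-6+3\gamma)=\tfrac32\gamma+6+3(k-3).
\]
Hence $\gamma=0$, $k=3$ and $f_1(J)=12$.
\end{proof}

\begin{lemma}\label{pair}
Some face with $d-3$ vertices has an antipodal pair in its link.
\end{lemma}

\begin{proof}
Suppose not, and this time let $\pp$ be even-generic. If $|\tau|=d-3$, then the vertices of $\st\tau$ lie in distinct orbits, so their coordinates are algebraically independent. By (R4) and Lemma \ref{glue}, $\Delta$ is rigid. Every trivial motion satisfies $\mm(-v)=\mm(v)$, and so $\Mot^-(\Delta)=0$. Lemma \ref{count} then gives $\dim\Str^-(\Delta)=\frac12\delta(\Delta)=-d$, which is absurd.
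\end{proof}

\begin{lemma}\label{cross}
The graph of $\Delta$ contains the graph of $C_d$ as a cs subgraph.
\end{lemma}

\begin{proof}
Call $x$ and $y$ \textbf{doubly adjacent} if $x$ is adjacent to both $y$ and $-y$. By symmetry, all four edges $\{\pm x,\pm y\}$ are then present. We must find $d$ vertices that are pairwise doubly adjacent.

By Lemmas \ref{pair} and \ref{octahedron}, there is a face $\tau_0=\{u_1,\dots,u_{d-3}\}$ whose link contains three antipodal pairs $\pm a_0,\pm b,\pm c$. For $0\le j\le d-3$ we construct a face
\[
\tau_j=\{a_0,\dots,a_{j-1},u_{j+1},\dots,u_{d-3}\}
\]
whose link contains three antipodal pairs $\pm a_j,\pm b,\pm c$. Suppose that $\tau_j$ and $a_j$ are given, with $j<d-3$. By Lemma \ref{octahedron}, the edges $\{a_j,\pm b\}$ and $\{a_j,\pm c\}$ lie in $\lk\tau_j$. Hence $\tau_{j+1}=(\tau_j\smallsetminus u_{j+1})\cup a_j$ is a face whose link contains $\pm b$ and $\pm c$. Lemma \ref{octahedron} supplies a third pair $\pm a_{j+1}$ in that link.

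Since both $a_j$ and $-a_j$ lie in $\lk\tau_j$, the vertex $a_j$ is doubly adjacent to $a_0,\dots,a_{j-1}$. By Lemma \ref{octahedron}, the vertices $a_j,b,c$ are pairwise doubly adjacent. So $a_0,\dots,a_{d-3},b,c$ are the required $d$ vertices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We use induction on $f_0(\Delta)$. Let $O$ be the subgraph given by Lemma \ref{cross}. If $O$ contains every vertex, then $\Delta\subset C_d$. Both are normal pseudomanifolds of the same dimension, so they are equal. Assume therefore that some vertex lies outside $O$.

We now forget the symmetry and choose $\pp$ with all coordinates algebraically independent. By (R4), $\Delta$ and its vertex stars are rigid. Since $\delta(O)=-2d=\delta(\Delta)$, it follows from (R1) that $\Str(O)=\Str(\Delta)$ and that $O$ is rigid. Thus every stress vanishes on all edges at a vertex $x\notin O$. This has two consequences for such a vertex.
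\begin{enumerate}
\item[(a)] \textit{The vertex $x$ has at most $d$ neighbors in any rigid subgraph that does not contain it.} Otherwise, adding $x$ and $d+1$ edges to that subgraph raises $\delta$ by one, and by (R1) creates a new stress.
\item[(b)] \textit{The vertex $x$ lies on no induced cycle of length at least four.} The argument is Kalai's \cite{Kalai}. If $x=v_1,\dots,v_s$ is such a cycle, then $\st v_2\cup\dots\cup\st v_{s-1}$ is rigid by (R2). It contains $v_1$ and $v_s$ but not the edge $v_1v_s$. By (R1), some stress is non-zero on this edge.
\end{enumerate}

Let $D$ be a connected component of the graph obtained from $\Delta$ by deleting the vertices of $O$, and let $N$ be the set of vertices of $O$ with a neighbor in $D$. We claim that $N$ is a clique. If not, it contains a pair $\pm a$. Take a shortest path $a,x_1,\dots,x_s,-a$ with interior in $D$, and let $w\ne\pm a$ be a vertex of $O$. If $w$ were not adjacent to $x_1$, we could follow the path from $a$ to the next neighbor of $w$ and return through $w$. This would be an induced cycle that violates (b). So $x_1$ has at least $2d-1$ neighbors in $O$, contrary to (a). The claim follows.

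By the claim and (b), the graph induced on $D\cup N$ is chordal. By Dirac's theorem \cite{Dirac}, a chordal graph either is complete or has two non-adjacent vertices whose neighborhoods are cliques. In both cases, some $x\in D$ has a clique $F$ as its set of neighbors in $\Delta$. Complete graphs are rigid, so $|F|\le d$ by (a). Hence $|F|=d$ and $\lk x$ is the boundary of the simplex $F$. Moreover $F\notin\Delta$, since otherwise $\Delta$ would be the boundary of the simplex $F\cup x$, which is not cs.

The vertices $x$ and $-x$ are not adjacent, and $F\ne-F$ because $F$ is a clique. We may therefore replace the stars of $x$ and $-x$ by the simplices $F$ and $-F$. The result is a smaller cs normal pseudomanifold with the same $g_2$, from which $\Delta$ is obtained by one step of symmetric stacking.
\end{proof}

\section{Applications of local cohomology}\label{applications}

\subsection{Socles of reductions by $d+1$ forms}

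Hochster's formula identifies $H^i_\mideal(\field[\Delta])_0$ with $\widetilde H^{i-1}(\Delta)$. Novik and Swartz \cite{NS-Socle} found $\binom di$ copies of this space in the socle of an Artinian reduction, and the characters of these copies are the subject of \cite{Sawaske}. We need a version that allows one more linear form. Without the group action it is essentially known (compare \cite{MN}), and the complex of stars in the proof is the partition complex of \cite{AY}.

\begin{proposition}\label{socle}
Let $\Delta$ be a $\field$-homology manifold, and let $W\subset A_1$ have dimension $d$ or $d+1$ and contain an l.s.o.p. Fix $i$, and suppose that $H_1(W;\field[\st v])_i=0$ for all vertices $v$; this is automatic if $\dim W=d$. Then there are an injection and isomorphisms
\begin{align*}
{\textstyle\bigwedge^i}W\otimes\widetilde H^{i-1}(\Delta)&\hookrightarrow\bigl(\Soc\field(\Delta;W)\bigr)_i,\\
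{\textstyle\bigwedge^i}W\otimes\widetilde H^{i-1-a}(\Delta)&\cong H_a(W;\field[\Delta])_i\qquad(a\ge1).
\end{align*}
They commute with every automorphism of $\Delta$ that preserves $W$.
\end{proposition}

\begin{proof}
For $j\ge0$ let $P^j=\bigoplus_{|\sigma|=j}\field[\st\sigma]$, where the faces $\sigma$ are oriented. The restriction maps, with the signs of the simplicial coboundary, make $P$ a complex of graded $A$-modules. In the multidegree of a monomial with support $F\in\Delta$, it is the augmented cochain complex of $\st F$, which is acyclic unless $F=\emptyset$. So $P\to P/\mideal P$ is a quasi-isomorphism onto the augmented cochain complex of $\Delta$.

Let $T$ be the total complex of $\bigwedge^\bullet W\otimes P$, with $\bigwedge^aW\otimes P^j$ in cohomological degree $j-a$. We may compute its cohomology with $P/\mideal P$ in place of $P$, and there the Koszul differential vanishes. Thus $H^q(T)$ is killed by $\mideal$, and
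\[
H^q(T)_i={\textstyle\bigwedge^i}W\otimes\widetilde H^{q+i-1}(\Delta).
\]

Let $T'\subset T$ be the subcomplex with $j\ge1$, so that $T/T'$ is the Koszul complex of $\field[\Delta]$. For $\sigma\ne\emptyset$ the ring $\field[\st\sigma]$ is Cohen--Macaulay of dimension $d$. Hence $H_a(W;\field[\st\sigma])=0$ for $a>\dim W-d$. Filter $T'$ by $j$. The only term that can contribute in cohomological degree $q\le0$ has $a=j=1$, and it vanishes in degree $i$ by hypothesis. So $H^q(T')_i=0$ for $q\le0$. It follows that the $A$-linear map $H^q(T)\to H^q(T/T')$ is, in degree $i$, injective for $q=0$ and bijective for $q<0$. Every map used here is equivariant.
\end{proof}

\subsection{A lower bound involving the first Betti number}

In this subsection $\field=\RR$, and $\beta_1^\pm$ is the dimension of the $(\pm1)$-eigenspace of the involution on $H^1(\Delta;\RR)$. Without symmetry, the sharp bound is $g_2\ge\binom{d+1}2\beta_1$; see \cite{NS-Socle, Murai}.

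\begin{theorem}\label{BettiLBT}
Let $\Delta$ be a connected cs homology manifold of dimension $d-1\ge3$. Then
\[
g_2(\Delta)\ge\binom{d+1}2\beta_1+\left(\binom d2-d\right)\left|1-\beta_1^++\beta_1^-\right|.
\]
\end{theorem}

To apply Proposition \ref{socle} we need the vertex stars to be rigid in odd-generic position, which Theorem \ref{CJT} does not provide. Following the strategy suggested in \cite[Section 8.1]{KNNZ}, we reduce this to dimension two. The use of characteristic two below is an elementary instance of the anisotropy method of \cite{PP}.

\begin{lemma}\label{twoSphere}
Let $M$ be a triangulated $2$-sphere whose vertices are partitioned into classes, each a single vertex or a non-adjacent pair. Place a vertex $x$ of class $C$ at $(a_C,b_C,z_x)\in\RR^3$, where the numbers $a_C,b_C,z_x$ are algebraically independent. Then $M$ is rigid; equivalently, it has no non-zero stress.
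\end{lemma}

\begin{proof}
The equivalence is (R1). If some $3$-cycle does not bound a face, we cut $M$ along it into two smaller spheres and use induction and (R2). So assume that every $3$-cycle bounds a face.

Suppose first that $M$ is an octahedron with classes $\{x_i,\bar x_i\}$, $i=1,2,3$, and let $\omega$ be a stress. The first two coordinates of the equilibrium equations give $\omega_{x\bar x_j}=-\omega_{xx_j}$ for every $x$ outside the $j$-th class. Put $\zeta_j=z_{x_j}-z_{\bar x_j}$. The third coordinate shows that any two of the three numbers $\omega_{x_ix_j}\zeta_i\zeta_j$ add up to zero. Hence $\omega=0$.

In all other cases, we regard the coordinates as indeterminates and show that there is no non-zero stress over $K=\FF_2(a,b,z)$. This suffices, because a maximal minor of the rigidity matrix is then a non-zero integer polynomial. Let $\omega$ be a stress over $K$, extended by zero to non-edges, and write $a_x=a_C$ and $b_x=b_C$ for $x\in C$. For an edge $xy$, the affine function
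\[
L_{xy}(s,t)=(b_x+b_y)(s+a_x)+(a_x+a_y)(t+b_x)
\]
is symmetric in $x$ and $y$, and it vanishes at $(a_x,b_x)$ and $(a_y,b_y)$. Equilibrium gives $\sum_y\omega_{xy}L_{xy}=0$ for each $x$. Since $M$ is simply connected, there are affine functions $\phi_T$, indexed by the triangles, with $\phi_T+\phi_{T'}=\omega_{xy}L_{xy}$ whenever $T\cap T'=xy$. The value $u_x=\phi_T(a_x,b_x)$ is the same for all $T\ni x$. Let $(\mu_T,\nu_T)$ be the gradient of $\phi_T$. Then $u_x+u_y=\mu_T(a_x+a_y)+\nu_T(b_x+b_y)$, and so
\[
\mu_T\nu_T+\mu_{T'}\nu_{T'}=\omega_{xy}(u_x+u_y)+\omega_{xy}^2(a_x+a_y)(b_x+b_y).
\]
The left side sums to zero over the neighbors $y$ of $x$. Multiply by $z_x$ and sum over $x$ as well. By the third coordinate of the equilibrium equations,
\[
\sum_xz_x\sum_y\omega_{xy}(u_x+u_y)=\sum_xu_x\sum_y\omega_{xy}(z_x+z_y)=0.
\]
We are left with
\[
\sum_xz_x\sum_y\omega_{xy}^2(a_x+a_y)(b_x+b_y)=0.
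\]

The squarefree monomials in the indeterminates are linearly independent over the subfield of squares of $K$. The coefficient of $z_xa_Cb_C$ therefore shows that $\sum_{y\in C}\omega_{xy}=0$ for each vertex $x$ and each class $C\not\ni x$. So if $\omega_{xy}\ne0$, then the classes of $x$ and $y$ are both pairs, and $\omega$ takes the same value on all four edges between them. Call two such classes linked. By the third coordinate of the equilibrium equations, no class is linked to exactly one other class.

If $\omega\ne0$, there is thus a cycle of $k\ge3$ linked classes. For $k\ge4$ it gives a triangle-free subgraph with $2k$ vertices and $4k$ edges, which cannot be planar. For $k=3$ it gives the graph of an octahedron. Its eight $3$-cycles bound faces, so $M$ is the octahedron treated above. Hence $\omega=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{BettiLBT}]
Let $\pp$ be odd-generic and let $|\tau|=d-3$, so that $\lk\tau$ is a $2$-sphere. Let $Q$ be the four-dimensional quotient of $\RR^{d+1}$ by the span of $\hat\pp(\tau)$. The subspace $\RR^d\times0$ maps onto $Q$, and the vector $(0,1)$ has non-zero image. Choose coordinates on $Q$, defined over $\QQ(\pp(\tau))$, in which this image is $(0,0,0,1)$. Take one vertex $v$ from each orbit that meets $\lk\tau$. The images $(c_v,a_v,b_v,t_v)$ of the vectors $(\pp(v),0)$ have algebraically independent coordinates, and the image of $\hat\pp(\pm v)$ is proportional to
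\[
\left(1,\ \frac{a_v}{c_v},\ \frac{b_v}{c_v},\ \frac{t_v\pm1}{c_v}\right).
\]
This is the position described in Lemma \ref{twoSphere}. By (R3), $\st\tau$ has no non-zero stress. Since $\delta(\st\tau)=-\binom{d+1}2$, it is rigid. By Lemma \ref{glue}, so are $\Delta$ and all its vertex stars.

Let $W=W_\pp$. Its $d$ anti-invariant forms are an l.s.o.p., because $\pp$ is linearly independent on each facet. For a vertex star we have $H_2(W;\RR[\st v])=0$, and rigidity gives $\dim H_0(W;\RR[\st v])_2=g_2(\st v)$. So $H_1(W;\RR[\st v])_2=0$ by (\ref{Euler}). Proposition \ref{socle} now embeds $\bigwedge^2W\otimes H^1(\Delta)$ equivariantly in the dual of $\Str(\Delta)$. The invariant and anti-invariant parts of $\bigwedge^2W$ have dimensions $\binom d2$ and $d$. Put $\kappa=\binom d2-d$. Comparing each character with (\ref{plusminus}) gives
\[
\frac{g_2-\kappa}2\ge d\beta_1^++\binom d2\beta_1^-,\qquad
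\frac{g_2+\kappa}2\ge\binom d2\beta_1^++d\beta_1^-.
\]
These are the two inequalities $g_2\ge\binom{d+1}2\beta_1\pm\kappa(1-\beta_1^++\beta_1^-)$.
\end{proof}

\begin{remark}\label{sharp}
Equality is attained for every pair $(\beta_1^+,\beta_1^-)$ with $a:=1-\beta_1^++\beta_1^-\ge0$. If $a\ge1$, start with $a$ disjoint copies of $C_d$ and put $s=\beta_1^-$. If $a=0$, start with two boundaries of $d$-simplices exchanged by the involution and put $s=\beta_1^+$. Stack symmetrically until there are enough facets at mutual distance at least three. Then perform $s$ antipodal pairs of connected sums or handle additions along such facets, so that the result is connected. Each single operation raises $\delta$ by $\binom{d+1}2$, and $H^1$ of the result is that of the graph recording the gluings. Counting gives the prescribed $\beta_1^\pm$ and $g_2=\binom{d+1}2\beta_1+a\kappa$. In particular, the minimum of $g_2$ for given $\beta_1$ is $\binom{d+1}2\beta_1$ if $\beta_1$ is odd, and $\binom{d+1}2\beta_1+\binom d2-d$ if $\beta_1$ is even.
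\end{remark}

\subsection{An upper bound and Sparla's conjecture}\label{upper}

Now let $\field$ be algebraically closed of characteristic two, so that $\beta_i$ denotes a reduced Betti number modulo two. Every triangulation of a closed manifold is a $\field$-homology manifold. Let $\ZZ/p\ZZ$ act freely on $\Delta$ with $n$ orbits of vertices. Then $\field[\Delta]$ is a quotient of the complete intersection
\[
U=A\Big/\Bigl(\textstyle\prod_{v\in\mathcal O}x_v:\mathcal O\text{ an orbit}\Bigr),
\]
whose dimension is $(p-1)n$. If $(p-1)n=d$, a homology manifold $\Delta$ must be the join of the boundaries of the orbits. So we assume that $(p-1)n\ge d+1$, and we define positive numbers $c_i$ and $\rho_i$ for $0\le i\le d+1$ by
\[
\sum_{i\ge0}c_i\lambda^i=\frac{(1-\lambda^p)^n}{(1-\lambda)^{pn-d-1}},\qquad\rho_i=c_i\Big/\binom{d+1}i.
\]

\begin{theorem}\label{weighted}
Let $\Delta$ be a $\field$-homology manifold of dimension $d-1\ge2$, not necessarily connected, with $pn$ vertices and a free action of $\ZZ/p\ZZ$. Suppose that $(p-1)n\ge d+1$. Then
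\[
\sum_{i=1}^r\frac{\beta_{i-1}}{\rho_i}\le1\quad\text{if }d=2r,\qquad\qquad
\sum_{i=1}^r\frac{\beta_{i-1}}{\rho_i}+\frac{\beta_r}{2\rho_{r+1}}\le1\quad\text{if }d=2r+1.
\]
\end{theorem}

For manifolds without symmetry, Novik and Swartz derived K\"uhnel's inequality and weighted forms of it from socles and Macaulay's theorem; see \cite{NS-Socle} and \cite[Section 6]{NS-boundary}. We follow their scheme, with the next lemma in place of Macaulay's theorem. It concerns generic forms, but it is proved by specializing to forms adapted to the orbits.

\begin{lemma}\label{growth}
Let $W\subset A_1$ be generic of dimension $d+1$, and let $R=U/WU$. Then $\dim R_i=c_i$ for all $i$, and every subspace $X\subset R_i$ with $i\le d$ satisfies
\[
\frac{\dim(A_1X)}{c_{i+1}}\ge\frac{\dim X}{c_i}.
\]
\end{lemma}

\begin{proof}
Choose a vertex $v_j$ in the $j$-th orbit. As coordinates on $A$, take the $n$ variables $y_j=x_{v_j}$ and the $(p-1)n$ differences $x_w-x_{v_j}$, where $w\ne v_j$ lies in the $j$-th orbit. Let $W_0$ be spanned by $d+1$ of the differences. On $A/W_0A$, use a lexicographic order in which the $y_j$ come first. The relations of $U/W_0U$ have the pairwise coprime leading terms $y_j^p$, so they form a Gr\"obner basis. The standard monomials, ordered by divisibility, thus form a product of chains with $c_i$ elements of rank $i$.

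A product of chains has the normalized matching property \cite[Chapter 4]{Anderson}: any $k$ elements of rank $i$ are covered by at least $kc_{i+1}/c_i$ elements of rank $i+1$. (Infinite chains may be truncated for this purpose.) A $k$-dimensional space $X$ has $k$ leading standard monomials, and each standard monomial that covers one of them is a leading monomial of $A_1X$. This proves the lemma for $W_0$.

The spaces $W$ spanned by a regular sequence on $U$ form an open subset of the Grassmannian, which contains $W_0$. Over it, the spaces $R_i$ form vector bundles of rank $c_i$. For fixed $i$ and $k$, the pairs $(W,X)$ with $\dim X=k$ and $\dim(A_1X)<kc_{i+1}/c_i$ form a closed subset of a Grassmann bundle. Its image in the base is closed, since the projection is proper, and it misses $W_0$. A generic $W$ avoids these finitely many images.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weighted}]
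Let $W$ be spanned by a generic l.s.o.p.\ $\Theta$ and a generic form $\ell$. For a vertex $v$, the space $H_1(W;\field[\st v])_i$ is the kernel of
\[
\ell:\field(\st v;\Theta)_{i-1}\to\field(\st v;\Theta)_i.
\]
Eliminating $x_v$ turns $\field(\st v;\Theta)$ into a generic Artinian reduction for the homology $(d-2)$-sphere $\lk v$, and $\ell$ into a generic form. By Theorem \ref{Lefschetz}, the kernel is zero when $2i\le d$. So Proposition \ref{socle} applies for all $i\le r$.

Write $\field(\Delta;W)=R/I$ and put $q_i=\dim(R/I)_i/c_i$, so that $q_1=1$. For $1\le i\le r$, let $X\subset R_i$ be the preimage of the degree-$i$ part of the socle of $R/I$. Then $A_1X\subset I_{i+1}$, and $\dim X\ge\dim I_i+\binom{d+1}i\beta_{i-1}$ by Proposition \ref{socle}. Lemma \ref{growth} yields
\begin{equation}\label{step}
q_{i+1}\le q_i-\beta_{i-1}/\rho_i\qquad(1\le i\le r).
\end{equation}
Adding these inequalities gives $q_{r+1}+\sum_{i=1}^r\beta_{i-1}/\rho_i\le1$. This settles the case $d=2r$.

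Let $d=2r+1$, and put $B=\sum_{j=0}^{r-1}(-1)^{r-1-j}\beta_j$. By (\ref{Schenzel}), $\field(\Delta;\Theta)$ has dimension $h_{r+1}+\binom drB$ in degree $r+1$, and dimension $h_r+\binom dr(\beta_{r-1}-B)$ in degree $r$. By Proposition \ref{socle}, its socle has dimension at least $\binom dr\beta_{r-1}$ in degree $r$. Multiplication by $\ell$ kills this socle, so
\[
\dim\field(\Delta;W)_{r+1}\ge g_{r+1}+2\binom drB.
\]
Poincar\'e duality modulo two gives $(-1)^r(\chi(\Delta)-2)=\beta_r-2B$. By (\ref{Klee}), the right side above is therefore $\binom dr\beta_r=\frac12\binom{d+1}{r+1}\beta_r$. Thus
\begin{equation}\label{middle}
q_{r+1}\ge\frac{\beta_r}{2\rho_{r+1}},
\end{equation}
and the theorem follows.
\end{proof}

\begin{corollary}\label{SparlaCor}
Let $\Delta$ be a cs $\FF_2$-homology manifold of dimension $2r\ge2$ with $2n$ vertices. Then
\begin{equation}\label{total}
\binom{2r+1}{r+1}\Bigl(\beta_r+2\sum_{j=0}^{r-1}\beta_j\Bigr)\le4^{r+1}\binom{(n-1)/2}{r+1}.
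\end{equation}
In particular, Sparla's inequality (\ref{SparlaIneq}) holds. If $n\ne2r+2$, then equality holds in (\ref{SparlaIneq}) if and only if $\Delta$ contains the $r$-skeleton of $C_n$.
\end{corollary}

\begin{proof}
Here $d=2r+1$ and $n\ge d$. If $n=d$, then $\Delta=C_n$ and both sides of both inequalities vanish. So let $n\ge d+1$. We have
\[
\sum_ic_i\lambda^i=(1+\lambda)^n(1-\lambda)^{2r+2-n}=(1+\lambda)^{d+1}\sum_ja_j\lambda^j,
\quad\text{where }\sum_ja_j\lambda^j=\left(\frac{1+\lambda}{1-\lambda}\right)^{n-d-1}.
\]

The coefficient $c_{r+1}$ is a polynomial in $n$ with leading term $(2n)^{r+1}/(r+1)!$. For $n=1,3,\dots,2r+1$, the series is an anti-palindromic polynomial of degree $2r+2$, so its middle coefficient vanishes. Hence $c_{r+1}$ equals the right side of (\ref{total}).

Next, $\rho_i=\sum_ja_j\binom{d+1}{i-j}\big/\binom{d+1}i$, and all $a_j$ are non-negative. Each of these ratios is non-decreasing in $i$, and the one with $j=1$ is strictly increasing. So $\rho_1\le\dots\le\rho_{r+1}$, with strict inequalities when $n>d+1$. Multiplying the inequality of Theorem \ref{weighted} by $c_{r+1}=2\binom{2r+1}{r+1}\rho_{r+1}$ now gives (\ref{total}). Since $(-1)^r(\chi(\Delta)-2)=\beta_r-2B$, inequality (\ref{SparlaIneq}) follows.

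By (\ref{Klee}), equality in (\ref{SparlaIneq}) means that $g_{r+1}=c_{r+1}$. The complex $\Delta$ contains the $r$-skeleton of $C_n$ if and only if $U\to\field[\Delta]$ is bijective through degree $r+1$, that is, if and only if $g_i=c_i$ for all $i\le r+1$. So containing the skeleton implies equality. Conversely, suppose that equality holds and $n>d+1$. Then (\ref{total}) is an equality too, and the strict monotonicity of the $\rho_i$ forces $\beta_0=\dots=\beta_{r-1}=0$ and $\beta_r=2\rho_{r+1}$. By (\ref{middle}) and (\ref{step}), $q_1=\dots=q_{r+1}=1$. For $i\le r$, Proposition \ref{socle} shows that the higher Koszul homology vanishes in degree $i$. So (\ref{Euler}) gives $g_i=q_ic_i=c_i$, as required.
\end{proof}

\begin{remark}
For $p=2$ and $n=d+1$, all the $\rho_i$ equal $1$. Klee and Novik \cite{KN} constructed cs triangulations of $S^i\times S^{d-1-i}$ with $2d+2$ vertices for every $i$. Each of them attains equality in Theorem \ref{weighted}, so none of its coefficients can be increased in this case. The same family contains their counterexamples to the second half of Conjecture \ref{Sparla}, so the exception $n=2r+2$ in Corollary \ref{SparlaCor} is necessary.
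\end{remark}

\section{Comments}\label{comments}

Theorem \ref{main} covers all normal pseudomanifolds. Theorem \ref{BettiLBT} is proved only for homology manifolds, since Lemma \ref{twoSphere} uses planarity and Proposition \ref{socle} uses Cohen--Macaulay stars.

\begin{question}
Does Theorem \ref{BettiLBT} hold for all cs normal pseudomanifolds? Can equality occur when $\beta_1^+>\beta_1^-+1$?
\end{question}

Corollary \ref{SparlaCor} reduces the sharpness of Sparla's inequality to an existence problem.

\begin{question}
For which $n>2r+2$ is there a cs $2r$-manifold with $2n$ vertices that contains the $r$-skeleton of $C_n$?
\end{question}

Finally, our lower bounds concern $g_2$ alone. For cs polytopes, Stanley \cite{St-87} proved that $g_i\ge\binom di-\binom d{i-1}$ for all $i\le d/2$. Theorem \ref{Lefschetz} does not extend his proof to spheres, because generic forms are not homogeneous for the involution. Lemma \ref{twoSphere} overcomes this in degree two only.

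\begin{question}
Does every cs simplicial $(d-1)$-sphere satisfy $g_i\ge\binom di-\binom d{i-1}$ for all $i\le d/2$?
\end{question}

\begin{thebibliography}{KNNZ19}
\bibitem[Adi18]{Adiprasito} K. Adiprasito, Combinatorial Lefschetz theorems beyond positivity, arXiv:1812.10454.
\bibitem[AY21]{AY} K. Adiprasito and G. Yashfe, The partition complex: an invitation to combinatorial commutative algebra, in \emph{Surveys in Combinatorics 2021}, Cambridge University Press, 2021.
\bibitem[And87]{Anderson} I. Anderson, \emph{Combinatorics of Finite Sets}, Oxford University Press, 1987.
\bibitem[CJT23]{CJT} J. Cruickshank, B. Jackson and S. Tanigawa, Rigidity of symmetric simplicial complexes and the lower bound theorem, arXiv:2304.04693.
\bibitem[Dir61]{Dirac} G. A. Dirac, On rigid circuit graphs, \emph{Abh. Math. Sem. Univ. Hamburg} 25 (1961).
\bibitem[Fog88]{Fogelsanger} A. Fogelsanger, \emph{The generic rigidity of minimal cycles}, PhD thesis, Cornell University, 1988.
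\bibitem[Kal87]{Kalai} G. Kalai, Rigidity and the lower bound theorem I, \emph{Invent. Math.} 88 (1987).
\bibitem[KX22]{KX} K. Karu and E. Xiao, On the anisotropy theorem of Papadakis and Petrotou, arXiv:2204.07758.
\bibitem[KNNZ19]{KNNZ} S. Klee, E. Nevo, I. Novik and H. Zheng, A lower bound theorem for centrally symmetric simplicial polytopes, \emph{Discrete Comput. Geom.} 61 (2019); arXiv:1706.03447.
\bibitem[KN12]{KN} S. Klee and I. Novik, Centrally symmetric manifolds with few vertices, \emph{Adv. Math.} 229 (2012); arXiv:1102.0542.
\bibitem[Kle64]{Klee} V. Klee, A combinatorial analogue of Poincar\'e's duality theorem, \emph{Canad. J. Math.} 16 (1964).
\bibitem[Lee96]{Lee} C. W. Lee, P.L.-spheres, convex polytopes, and stress, \emph{Discrete Comput. Geom.} 15 (1996).
\bibitem[Mur15]{Murai} S. Murai, Tight combinatorial manifolds and graded Betti numbers, \emph{Collect. Math.} 66 (2015).
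\bibitem[MN14]{MN} S. Murai and E. Nevo, On $r$-stacked triangulated manifolds, \emph{J. Algebraic Combin.} 39 (2014).
\bibitem[Nov05]{Novik} I. Novik, On face numbers of manifolds with symmetry, \emph{Adv. Math.} 192 (2005).
\bibitem[NS09]{NS-Socle} I. Novik and E. Swartz, Socles of Buchsbaum modules, complexes and posets, \emph{Adv. Math.} 222 (2009).
\bibitem[NS19]{NS-boundary} I. Novik and E. Swartz, $g$-vectors of manifolds with boundary, arXiv:1909.06729.
\bibitem[PP20]{PP} S. A. Papadakis and V. Petrotou, The characteristic 2 anisotropicity of simplicial spheres, arXiv:2012.09815.
\bibitem[SWZ09]{SWZ} R. Sanyal, A. Werner and G. M. Ziegler, On Kalai's conjectures concerning centrally symmetric polytopes, \emph{Discrete Comput. Geom.} 41 (2009).
\bibitem[Saw18]{Sawaske} C. Sawaske, Stanley--Reisner rings of simplicial complexes with a free action by an abelian group, \emph{Algebr. Comb.} 1 (2018), 677--695.
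\bibitem[Sch81]{Schenzel} P. Schenzel, On the number of faces of simplicial complexes and the purity of Frobenius, \emph{Math. Z.} 178 (1981).
\bibitem[Spa98]{Sparla} E. Sparla, An upper and a lower bound theorem for combinatorial 4-manifolds, \emph{Discrete Comput. Geom.} 19 (1998).
\bibitem[Sta87]{St-87} R. P. Stanley, On the number of faces of centrally-symmetric simplicial polytopes, \emph{Graphs Combin.} 3 (1987).
\bibitem[Sta96]{St-96} R. P. Stanley, \emph{Combinatorics and Commutative Algebra}, second edition, Birkh\"auser, 1996.
\end{thebibliography}
\end{document}
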